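\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\BB{{\mathbb B}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Rcal{{\mathcal R}}
\def\Tcal{{\mathcal T}}
\def\half{\tfrac12}
\def\eps{\epsilon}
\newcommand\dv{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Del Pezzo moduli via lines: degrees two and one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the stable pair compactification of the moduli space of Del Pezzo surfaces of degree two and of degree one, the boundary being the sum of the lines with minimal weight. Hacking, Keel and Tevelev predicted that this is the log canonical compactification. We show that in both degrees it is not. In degree two it is the toroidal compactification of Kond\=o's ball quotient, and the proof also settles a conjecture of Ascher and Lee. In degree one we list all stable limits with the help of the root system $E_8$.
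\end{abstract}
\maketitle

\section*{Introduction}
A \emph{Del Pezzo surface of degree $d$} is here a smooth complex projective surface $S$ with $-K_S$ ample and $K_S^2=d$. For $d=4,3,2,1$ the sum $B$ of its lines is linearly equivalent to $-NK_S$, with $N=4,9,28,240$ respectively. Once the weight $c$ exceeds $1/N$, the class $K_S+cB$ is ample, and the moduli space can be compactified by stable pairs in the sense of Koll\'ar, Shepherd-Barron and Alexeev. We speak of \emph{minimal weight} when $c$ is slightly larger than $1/N$.

Hacking, Keel and Tevelev \cite{hkt} described this compactification for $c=1$ and $d\ge3$. They also showed that the log canonical compactification of the moduli space of marked surfaces is the cross ratio variety of Naruki \cite{naruki} for $d=3$ and that of Sekiguchi \cite{sekiguchi} for $d=2$. They predicted that for every $d\le3$ the log canonical compactification is the stable pair compactification of minimal weight \cite[Remarks 1.3(4)]{hkt}. Gallardo, Kerr and Schaffler \cite{gks} established this for cubic surfaces, after normalization, and showed that Naruki's variety is also a toroidal compactification of a ball quotient. The present paper treats the two remaining degrees.

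In degree two we find that for $1/28<c\le1/21$ the normalized stable pair compactification is the toroidal compactification of Kond\=o's ball quotient (Theorems \ref{thm:two} and \ref{thm:toroidal}). It also equals the normalized fibre product of Hacking's compactification and the K-moduli space of plane quartics. That this fibre product is toroidal was conjectured by Ascher and Lee \cite{al}. On the other hand, Sekiguchi's variety is not the stable pair compactification for \emph{any} weight (Theorem \ref{thm:never}). For small weights it has too many boundary divisors, and for larger ones it does not even map to the moduli space of stable pairs.

In degree one we classify the stable limits for $1/240<c\le1/216$ (Theorem \ref{thm:one}). There are five types and four boundary divisors. Singularities of type $A_n$ survive in the limit for $n\le5$. Those with $n\ge6$ are replaced, and the new limit depends only on the relative position of the $n+1$ singular anticanonical curves that come together. The prediction fails in this degree as well (Corollary \ref{cor:one}). The main tool is an elementary factorization which reads off the limit of a line from its root modulo two. We consider only the normalized main component of the moduli space of stable pairs, and we do not determine the later chambers for $c$.

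Much earlier work is relevant. Colombo, van Geemen and Looijenga \cite{cgl} studied the GIT compactifications for $d\ge2$ by means of root systems and expected Naruki's results to have an analogue in degree two. Schock \cite{schock} found all walls for $d=3,4$. Zhao \cite{zhao} studied the weights $c<1/N$ and noticed that in degree one an $A_7$-singularity becomes unstable. Ascher and Bejleri \cite{ab} compactified the degree one moduli space with the singular anticanonical curves as boundary. Limits of bitangents were computed by Caporaso and Sernesi \cite{cs}. Our first reduction steps follow Kirwan's desingularization \cite{kirwan}, and surfaces of our types (B) and (C) occur in the work of Odaka, Spotti and Sun \cite{oss}.

Section 1 fixes the notation. Section 2 computes the stable limits in degree two, and Section 3 compares the resulting space with other compactifications. Section 4 relates limits of tritangent planes to the root system $E_8$. The last section gives the classification in degree one.

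\tableofcontents

\section{Moduli spaces of surfaces with weighted lines}

Let $d\in\{2,1\}$, and let $P$ be $\PP^2$ resp.\ the quadric cone $\PP(1,1,2)$. A Del Pezzo surface of degree $d$ is the double cover $\pi:S\to P$ obtained by taking the square root of a form $G$ of degree $4$ resp.\ $6$. Write $C$ for the curve $G=0$. The lines of $S$ lie in pairs over the $28$ bitangents resp.\ the $120$ tritangent plane sections of $C$. If $\Theta$ denotes the sum of these curves, then
\[
K_S+cB=\pi^*(K_P+\half C+c\Theta).
\]

A pair is \emph{stable} if it is semi-log canonical with ample log canonical class. Stable pairs have projective coarse moduli spaces \cite{kollar}. Let $c$ be a rational weight for which the general $(S,cB)$ is stable. We denote by $\Mcal_d(c)$ the normalization of the closure of the locus of these pairs. We denote by $\Mcal_{m,d}(c)$ the normalization of $\Mcal_d(c)$ in the function field of the moduli space of marked surfaces. Labelling the lines leads to the same space, since forgetting the labels is a finite map.

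Let $\KK$ be the field of convergent Puiseux series in $\tau$, with its non-archimedean absolute value and valuation ring $\Ocal$. A bar denotes reduction modulo the maximal ideal. An \emph{arc} is a $\KK$-point, and its \emph{centre} on a compactification is its limit at $\tau=0$. We may always assume that our arcs lie in a given dense open set.

\begin{lemma}\label{lem:arcs}
Let $X\dashrightarrow X'$ be a rational map from a normal variety to a projective variety. If the arcs with centre $x\in X$ have only finitely many centres on $X'$, then the map is regular at $x$.
\end{lemma}
\begin{proof}
Every point of the closure of the graph is the centre of an arc. So the fibre of that closure over $x$ is finite, and Zariski's main theorem applies.
\end{proof}

If we have a stable model of $(P,\half C+c\Theta)$ over $\Ocal$, then its normalization in the function field of $S$ is the stable model of $(S,cB)$, by \cite[5.20]{km}. The two limits determine each other up to finitely many choices, because a stable pair has finitely many involutions and finitely many double covers with given branch locus. By Lemma \ref{lem:arcs} we may therefore work with $P$ throughout.

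We use two tests for log canonicity. The first is inversion of adjunction. If $Q$ is a smooth curve through $p$, then $Q+\Delta$ is log canonical at $p$ if and only if $(\Delta\cdot Q)_p\le1$ when the surface is smooth at $p$, and if and only if $(\Delta\cdot Q)_p\le\half$ when it has an $A_1$-singularity there. The second is also standard.

\begin{lemma}\label{lem:weights}
Let $\Delta$ be an effective $\QQ$-divisor on $(\CC^2,0)$, and give the coordinates positive weights $a,b$. Suppose that the initial divisor of $\Delta$ has weighted degree $\le a+b$ and that all its components have coefficient $\le1$. Then $\Delta$ is log canonical.
\end{lemma}
\begin{proof}
The weighted blowup is an orbifold log resolution of the initial divisor, which is therefore log canonical. The divisor $\Delta$ degenerates to it, and log canonicity is an open condition.
\end{proof}

\section{Bitangents and their limits}

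In this section $d=2$ and the coordinates on $\PP^2$ are $x,y,z$.

\subsection*{Normal forms}
\begin{proposition}\label{prop:forms}
A smooth quartic over $\KK$ has an equation $G$ over $\Ocal$ of one of the following types.
\begin{enumerate}
\item[(I)] The curve $\bar G=0$ has at worst nodes and ordinary cusps.
\item[(II)] $G=q^2-\eps F$, where $q=xz-y^2$, $\bar\eps=0$, and $\bar F$ cuts out on the conic $Q=\{q=0\}$ eight points $p_1,\dots,p_8$ of which at most three coincide.
\item[(III)] $G=(xz-\mu y^2)^2-\lambda\big(f(y,\sigma x)+g(y,\sigma z)-y^4\big)$, where $\bar\sigma=0$ and $(\bar\lambda,\bar\mu)\ne(0,0)$. Here $f(y,u)=y^4+f_2y^2u^2+f_3yu^3+f_4u^4$, the form $g(y,v)$ has the same shape, and $\bar f\ne y^4\ne\bar g$.
\end{enumerate}
\end{proposition}
\begin{proof}
By semistable reduction in GIT we may assume that $\bar G$ is semistable with closed orbit. If it is stable we are in case (I). Otherwise $\bar G=(xz-\bar\mu y^2)^2-\bar\lambda y^4$; see \cite[\S1]{cgl}. We claim that then we can achieve either (II) or
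\begin{equation}\label{eq:slice}
G=(xz-\mu y^2)^2-\lambda\Big(y^4+\sum_{i=2}^4(a_ix^i+b_iz^i)y^{4-i}\Big),\qquad \bar a_i=\bar b_i=0.
\end{equation}
If $\bar\lambda\neq0$, the family \eqref{eq:slice} is transversal to the orbit of $\bar G$. Indeed, applying $x\partial_y$, $y\partial_z$ and $x\partial_z$ to $\bar G$ accounts for the missing monomials $xy^3$, $x^2yz$ and $x^3z$, and likewise with $x$ and $z$ exchanged. So the implicit function theorem gives the claim.

If $\bar\lambda=0$, we may take $\bar G=q^2$. The tangent space to its orbit consists of the multiples of $q$, and an $\mathrm{SO}(q)$-invariant complement is isomorphic to the space of binary octics. Move $G-q^2$ into that complement. It is then a semistable octic, since the orbit of a smooth quartic is closed. Semistable reduction for $\mathrm{SO}(q)$ gives $G=q^2-\eps F$, where $\bar F|_Q$ is semistable with closed orbit. Here $\bar\eps=0$, because the invariants of $\eps F$ tend to zero.

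If $\bar F|_Q$ is stable we have (II). If not, we may assume $\bar F\equiv y^4$ modulo $q$. The group $\mathrm{SO}(q)$ moves $y^4|_Q$ in the directions $xy^3$ and $zy^3$. A coordinate change $1+\eps A$ alters $\bar F$ by an arbitrary multiple of $q$. So the implicit function theorem again gives \eqref{eq:slice}.

Since $G$ is smooth, neither all $a_i$ nor all $b_i$ vanish. After rescaling $x$ and $z$ inversely we can choose $\sigma$ with $|\sigma|=\max|a_i|^{1/i}=\max|b_i|^{1/i}$. This gives (III).
\end{proof}

\subsection*{The limit pairs}
In case (I) the limit of $\Theta$ is classical \cite{cs} and depends only on $\bar G$. Counted with multiplicity, $12$ of the lines pass through each node and $18$ through each cusp. A limit line through $a$ nodes and $b$ cusps has multiplicity $2^a3^b\le9$, unless it is a component of the quartic, in which case it has multiplicity $4$. A cuspidal tangent does not occur, as $\bar G$ is not a square on it.

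For the other two cases we use conservation of number: an isolated solution of length $n$ of the reduction of a system of $r$ equations in $r$ unknowns lifts to $n$ solutions, counted with multiplicity. The lifts below are distinct, because the scheme of lines on a Del Pezzo surface is reduced.

\begin{lemma}\label{lem:square}
Let $G=q^2-\eps F$ be smooth, where $q$ is any quadratic form over $\Ocal$ and $\bar\eps=0$. Consider the scheme of lines $L$ for which $\bar q|_L$ is nonzero and divides $\bar F|_L$. An isolated point of length $n$ of this scheme is the limit of at least $n$ bitangents.
\end{lemma}
\begin{proof}
The condition $F|_L=2qr-\eps r^2$, on a line $L$ and a quadratic form $r$ on $L$, consists of five equations in five unknowns. Its reduction defines the scheme in question, and it says that $G|_L=(q-\eps r)^2$. For given $L$ there is at most one solution $r$ over $\Ocal$.
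\end{proof}

In case (II) the lemma accounts for all $28$ bitangents. The limit pair is therefore $(\PP^2,Q+c\sum_{i<j}\overline{p_ip_j})$, where $\overline{p_ip_j}$ is the tangent line if $p_i=p_j$.

In case (III) put $u=\sigma x$, $v=\sigma z$, $w=xz$. This embeds $\PP^2$ as the surface $uv=\sigma^2w$ in $\PP(1,1,1,2)$. The special fibre $uv=0$ consists of two copies of $\PP(1,1,2)$, glued along the ruling $L_0=\{u=v=0\}$.

The substitution $y=\sigma y'$ turns $G$ into
\[
(xz-\mu\sigma^2y'^2)^2-\lambda\sigma^4\big(f(y',x)+g(y',z)-y'^4\big).
\]
Lemma \ref{lem:square}, with $\bar q=xz$, now gives $16$ bitangents. Their limits are the curves $y=\alpha u+\beta v$ with $\bar f(\alpha,1)=\bar g(\beta,1)=0$.

Next consider a line $v=\sigma^2\ell(y,u)$, with $\ell$ a linear form. On it $w=u\ell$ and $G=p^2-\lambda f^\ell$, where $p=\mu y^2-u\ell$ and $f^\ell=f+O(\sigma^4)$. This is a square if there are quadratic forms $h,h'$ with
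\begin{equation}\label{eq:six}
hh'=f^\ell,\qquad h+\lambda h'=2p.
\end{equation}
These are eight equations in eight unknowns. A solution of the reduced system is an ordered factorization of $\bar f$ into two monic quadratics, together with a nonzero root of $X^2-2\bar\mu X+\bar\lambda$, namely the leading coefficient of $h$. If $\bar\lambda\ne0$ we get $12$ solutions, which come in pairs $(h,h')$, $(\lambda h',h/\lambda)$ with the same $\ell$. If $\bar\lambda=0$ we get $6$ solutions, and the partners are not integral. Either way we find six bitangents.

By symmetry there are six more, of the form $u=\sigma^2\ell'(y,v)$, and so we have all $28$. Since
\[
(v-\sigma^2\ell)(u-\sigma^2\ell')=\sigma^2(w-u\ell-v\ell'+\sigma^2\ell\ell'),
\]
the closure of $\Theta$ is $\QQ$-Cartier. On the component $v=0$ we use $p=\mu y^2-w$ as the coordinate of weight two. There the limit is
\begin{equation}\label{eq:limit}
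C=\{p^2=\bar\lambda\bar f\},\qquad \Theta=4\dv\bar f+\sum_{\text{six}}\{2p=h+\bar\lambda h'\},\qquad hh'=\bar f.
\end{equation}

\begin{proposition}\label{prop:stable2}
These limit pairs are stable for $1/28<c\le1/21$. Those of type \textup{(I)}, and those of type \textup{(II)} with distinct $p_i$, remain stable for $c\le1/20$.
\end{proposition}
\begin{proof}
The log canonical class is $\Ocal(28c-1)$, so only the singularities need attention. We use Lemma \ref{lem:weights} with equal weights.

In case (I) the boundary has multiplicity at most $\max(\half+28c,\,1+18c)\le2$. A line in its tangent cone has coefficient at most $\half+9c\le 1$, or is a cuspidal tangent and has coefficient $1$.

In case (II) the same estimate works off $Q$. On $Q$ the divisor $\Theta$ cuts out $7\sum p_i$. So the condition is $7jc\le1$, where $j\le3$ is the largest number of coinciding points.

In case (III) we begin with $L_0$. At the cone point, $c\Theta$ meets $L_0$ with multiplicity $8c\le\half$. The six remaining curves meet $L_0$ at $w=0$. The curve $C$ meets $L_0$ in two points, at most one of which is $w=0$, because $(\bar\lambda,\bar\mu)\ne(0,0)$. So the pair is semi-log canonical along $L_0$.

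Now take a point of the chart $u=1$ of \eqref{eq:limit}, at which $\bar f$ vanishes to order $j\le3$. The boundary has multiplicity at most $1+12c+6c\le2$ there. The vertical direction has coefficient at most $\max(\half+4c,12c)$ in the tangent cone. Any other direction has coefficient at most $\half+6c$, unless the tangent cone of $C$ is the double line $p^2=0$. This happens in two cases. If $\bar\lambda\ne0$ and $j=3$, then $h+\bar\lambda h'$ has a simple zero, so none of the six curves is tangent to $p=0$. If $\bar\lambda=0$, then $\half C$ is the curve $p=0$, and $c\Theta$ meets it with multiplicity $(4j+3j)c\le1$.
\end{proof}

\section{The ball quotient and the cross ratio variety}

Let $\Mcal^H$ be Hacking's compactification of the moduli space of plane quartics \cite{hacking}. It is the moduli space of pseudostable curves of genus three, and $\overline M_3\to\Mcal^H$ replaces elliptic tails by cusps \cite{hl}. Let $\Mcal^K$ be the K-moduli space of Del Pezzo surfaces of degree two, which is the Kirwan blowup of the GIT quotient at the double conic \cite{oss}. Let $\widehat\Mcal$ be the normalization of the graph of $\Mcal^H\dashrightarrow\Mcal^K$. By \cite[Theorem 1.1]{al} this is the normalized fibre product that Ascher and Lee denote by $\widehat P$.

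\begin{theorem}\label{thm:two}
For $1/28<c\le1/21$ we have $\Mcal_2(c)=\widehat\Mcal$. The stable limits are the double covers of the pairs of types \textup{(I)}, \textup{(II)} and \textup{(III)}.
\end{theorem}
\begin{proof}
To an equation of type (I), (II) or (III) attach respectively the quartic $\bar G$, the octic $\bar F|_Q$, or the triple
\[
\big((\bar\mu^2:\bar\lambda),[\bar f],[\bar g]\big)\in\PP^1\times\PP(2,3,4)\times\PP(2,3,4).
\]
These data, taken up to isomorphism, and the limit pair determine each other up to finitely many choices. In case (III) we recover $[\bar f]$ and $[\bar g]$ from the rulings in $\Theta$. We recover $(\bar\mu^2:\bar\lambda)$ from four points of $L_0$: the cone point, the point $w=0$ and the two points of $C$.

The same data are equivalent to the pair of centres on $\Mcal^H$ and $\Mcal^K$, again up to finitely many choices. In case (I) both centres are given by the quartic, and in case (II) by the octic. In case (III) the centre on $\Mcal^K$ is the point $(\bar\mu^2:\bar\lambda)$ of the strictly semistable curve. With $\nu^2=\lambda$ the quartic can be written as
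\begin{equation}\label{eq:curve}
uv=\sigma^2(\mu y^2+\nu r),\qquad r^2=f(y,u)+g(y,v)-y^4 .
\end{equation}
So the centre on $\Mcal^H$ is the union of the curves $r^2=\bar f$ and $r^2=\bar g$, meeting in two nodes. Now apply Lemma \ref{lem:arcs} in both directions.
\end{proof}

\subsection*{The toroidal compactification}
Let $D\subset\widehat\Mcal$ be the locus of type (III). Its complement parametrizes the stable quartics and the stable octics. Kond\=o's period map identifies this complement with an arithmetic ball quotient $\Gamma\backslash\BB^6$ \cite{kondo,artebani}. Let $\Tcal$ be the toroidal compactification.

As in \cite{gks} we use the following case of \cite[III.7.2]{amrt}: a locally liftable holomorphic map from the complement of a normal crossing divisor to $\Gamma\backslash\BB^6$ extends to a holomorphic map to $\Tcal$. There is no condition on the monodromy, because the cones at the cusps of a ball quotient are rays.

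\begin{theorem}\label{thm:toroidal}
The period map extends to an isomorphism $\widehat\Mcal\cong\Tcal$.
\end{theorem}
\begin{proof}
Let $Z$ be a small polydisc in the space of parameters $(\mu,\nu,f,g,\sigma)$ of \eqref{eq:curve}, centred at the reduction of an equation of type (III). The central curve has two nodes on $u=v=0$, which persist exactly where $\sigma(\mu\pm\nu)=0$. Its other singularities are of type $A_1$ or $A_2$, and the coefficients of $f$ and $g$ deform them versally. At most one of $\nu$, $\mu+\nu$, $\mu-\nu$ vanishes at the centre.

Pass to the Weyl cover of $Z$ belonging to the singularities off $u=v=0$, and blow up the loci of type $A_2$. We obtain a proper surjection $Z'\to Z$ such that the smooth quartics form the complement of a normal crossing divisor in $Z'$. So the period map extends to $Z'\to\Tcal$. Each exceptional divisor is a $\PP^1$-bundle. Its fibres over $\sigma\neq0$ are contracted, since there the period map is already defined on $Z$. Hence all its fibres are contracted. The preimage of the centre of $Z$ therefore has finite image in $\Tcal$. By Lemma \ref{lem:arcs} the period map extends to a morphism $\widehat\Mcal\to\Tcal$.

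This morphism is an isomorphism off $D$, so it maps $D$ onto the boundary of $\Tcal$, which has dimension five. Ordering the roots of $\bar f$ and $\bar g$ gives a finite surjection $\PP^1\times\PP^2\times\PP^2\to D$. A generically finite morphism from a product of projective spaces to a projective variety is finite. So $\widehat\Mcal\to\Tcal$ is finite and birational, and hence an isomorphism.
\end{proof}

\subsection*{Sekiguchi's variety}
Let $\overline Y$ be the log canonical compactification of the moduli space of marked surfaces of degree two. By \cite[\S1]{hkt} it is Sekiguchi's variety, and it is smooth with normal crossing boundary. Its boundary divisors correspond to the subsystems of $E_7$ of types $A_1$, $A_2$, $2A_3$ and $A_7$. Its quotient by $W(E_7)$ is a blowup $\widetilde M_3$ of $\overline M_3$ along the closure of the locus of two genus one curves meeting in two points. The divisors of type $A_2$ lie over the locus of curves with an elliptic tail.

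\begin{theorem}\label{thm:never}
For $c\le1/21$ the birational map $\overline Y\dashrightarrow\Mcal_{m,2}(c)$ is a morphism which contracts exactly the $336$ divisors of type $A_2$. For $c>1/21$ it is not a morphism. In particular it is an isomorphism for no weight.
\end{theorem}
\begin{proof}
For $c\le1/21$ it is a morphism by Theorems \ref{thm:two} and \ref{thm:toroidal} and the extension property of $\Tcal$. The divisors of type $A_2$ go to the cuspidal locus, which has codimension two. The other three types are needed to cover the three boundary divisors of $\widehat\Mcal$.

For $c'\ge c$ there is a reduction morphism $\Mcal_2(c')\to\Mcal_2(c)$ extending the identity \cite{abip,mz}. So it suffices to show that $\varphi:\widetilde M_3\dashrightarrow\Mcal_2(c)$ is not a morphism for $1/21<c\le1/20$. Suppose it is.

Fix a general curve $C_2$ of genus two. Attaching elliptic tails gives a morphism $\overline M_{1,1}\times C_2\to\overline M_3$. Its image misses the centre of the blowup, so it lifts to $\widetilde M_3$. If $p\in C_2$ is not a Weierstrass point, then all arcs centred on $\overline M_{1,1}\times\{p\}$ are of type (I) with the same cuspidal quartic. By Proposition \ref{prop:stable2}, $\varphi$ contracts this curve. By rigidity it also does so when $p$ is a Weierstrass point.

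In that case the curve lies in the closure of the hyperelliptic locus. It corresponds to three of the eight branch points $p_i$ coming together, with varying relative position. By Proposition \ref{prop:stable2}, $\varphi$ sends a smooth hyperelliptic curve to $(\PP^2,Q+c\sum\overline{p_ip_j})$. In a stable degeneration of such pairs, the normalized closure of $Q$ with its different is, by adjunction, the stable model of the weighted curve $(Q,7c\sum p_i)$. Since $21c>1$, its special fibre has a component that records the relative position of the three points \cite{hassett}. This component maps birationally onto a boundary curve of the limit surface, and its special points map to points where the limit pair is singular or where other boundary curves pass. So the limit pair determines the relative position up to finitely many choices. Thus $\varphi$ does not contract the curve, a contradiction.
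\end{proof}

\section{Tritangent planes and the root system $E_8$}

From now on $d=1$. We use coordinates $s,t,x$ of weights $1,1,2$ on $P$ and write
\[
G=a_0x^3+a_2x^2+a_4x+a_6,
\]
with $a_i$ a form of degree $i$ in $s,t$. The \emph{rulings} of $P$ are the curves on which $s:t$ is constant. We call a plane section simply a \emph{plane}. It is either \emph{horizontal}, of the form $x=q(s,t)$, or \emph{vertical}, a sum of two rulings. The tritangent planes of a smooth $C$ are horizontal. The lines of $S$ have the classes $-K_S+\alpha$, with $\alpha$ a root of $E_8$, and each pair $\pm\alpha$ corresponds to one tritangent plane.

\subsection*{A local factorization}
Let $G$ be defined over $\Ocal$, with smooth generic fibre. Let $p$ be a point other than the vertex at which $\bar G$ is reduced and meets the ruling with multiplicity exactly two. Take $s=1$, with $t=x=0$ at $p$. After a base change, Weierstrass preparation over $\Rcal=\CC\{\tau,t\}$ gives
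\begin{equation}\label{eq:factor}
G=(a_0x+e)\big((x-\gamma)^2-f\big),\qquad f=\text{unit}\cdot\prod_{i=1}^k(t-t_i).
\end{equation}
Here $e,\gamma,f\in\Rcal$, $e$ is a unit, and the $t_i$ are distinct with $\bar t_i=0$. The double cover has a singularity of type $A_{k-1}$ over $p$. Its vanishing spheres are the roots $\eps_i-\eps_j$ of a subsystem $A_{k-1}\subset E_8$. In particular $k\le9$.

\begin{lemma}\label{lem:factor}
Let $x=q(t)$ be the tritangent plane of the root $\alpha$. After a base change,
\[
2(q-\gamma)=h+h',\qquad hh'=f,\qquad h=\tau^n\cdot\mathrm{unit}\cdot\prod_{i\in I}(t-t_i)
\]
for an integer $n$ and a subset $I\subset\{1,\dots,k\}$. The number $\alpha\cdot(\eps_i-\eps_j)$ is odd if and only if $I$ contains exactly one of $i,j$.
\end{lemma}
\begin{proof}
The two factors in \eqref{eq:factor} have a unit as their resultant. On substituting $x=q$ they become coprime elements of the factorial ring $\Rcal[1/\tau]$ whose product is a square. So after a base change $(q-\gamma)^2-f=r^2$. Put $h=q-\gamma+r$ and $h'=q-\gamma-r$.

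The sphere $\eps_i-\eps_j$ is the double cover of a disc in $P$, whose boundary is the circle in $C$ over a path from $t_i$ to $t_j$. The line maps isomorphically onto the plane section. Its intersection number with the sphere is therefore congruent modulo two to the winding number of $q-x$ along this circle. On $C$ we have $2h(q-x)=(h-x+\gamma)^2$ near the circle. So this winding number has the parity of the winding number of $h$ along a loop around the path, which is $|I\cap\{i,j\}|$.
\end{proof}

Thus $\alpha$ determines $I$ up to complement. We call $\{I,I^c\}$ the \emph{class} of the plane. The classes are easy to count. By Dynkin's classification, every subsystem of type $A_n$ of $E_8$ lies in one of type $A_8$, except for the subsystems of type $A_7$ that lie in an $E_7$.

With respect to an $A_8$ the roots are $\pm(\eps_i+\eps_j+\eps_l)$ and $\eps_i-\eps_j$, with distinct indices in $\{1,\dots,9\}$. Label them $\{i,j,l\}$ and $\{i,j,10\}$. We obtain the following rule.
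\begin{itemize}
\item[$(*)$] The $120$ planes correspond to the triples in $\{1,\dots,10\}$. The class of a plane is given by the intersection of its triple with $\{1,\dots,k\}$.
\end{itemize}
For $A_7\subset E_7$ the roots consist of the $56$ roots of $A_7$, the $70$ weights of $\wedge^4\CC^8$, two copies of the weights of $\wedge^2\CC^8$ and of its dual, and two roots perpendicular to $A_7$. So here the rule is:
\begin{itemize}
\item[$(**)$] The empty set is the class of one plane, each two-element set is the class of three planes, and each of the $35$ splittings $4+4$ is the class of one plane.
\end{itemize}

\begin{corollary}\label{cor:local}
If $k\le6$ and $c\le1/216$, then the limit of $\half C+c\Theta$ is log canonical at $p$.
\end{corollary}
\begin{proof}
Give $t$ weight $1$ and $x-\bar\gamma$ weight $k/2$. Let $m$ be the weighted order of a limit plane.

If the limit is horizontal, then $q$ is integral, and $h,h'$ are integral with nonzero reductions. So $m=\min(|I|,k-|I|)$, and the initial form is a power of $t$ unless $|I|=k/2$. If the limit is vertical, then one of $h,h'$, say $h$, has a pole in $\tau$ and dominates the other. The initial form is then $t^{|I|}$, with $m=|I|\le2$. For $k\ge4$ we therefore always have $m=\min(|I|,k-|I|)$.

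There are $\binom kj\binom{10-k}{3-j}$ triples meeting $\{1,\dots,k\}$ in $j$ elements. So $(*)$ gives the following table. For $k\le3$ we use $m\le\min(k,2)$, together with the facts that $m=1$ for $56$ planes if $k=2$ and $m=0$ for $36$ planes if $k=3$.
\[
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\ \hline
\sum m&\le120&\le184&\le168&136&170&216\\
\#\{|I|=k/2\}&0&56&0&36&0&20
\end{array}
\]
The weighted degree of the boundary is $k/2+c\sum m\le k/2+1$. In the initial divisor the ruling has coefficient at most $c\sum m\le1$, and any other component has coefficient at most $\half+56c$. Now apply Lemma \ref{lem:weights}.
\end{proof}

\subsection*{The covariant $\Theta$}
Let $\Omega$ be the set of complex sextics $G$ whose double cover $S_0$ has only Du Val singularities, apart from possibly a point of type $\frac14(1,1)$ over the vertex. That point occurs when $a_0=0$ and $a_2$ has distinct roots.

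\begin{lemma}\label{lem:covariant}
The rational map $G\mapsto\Theta$ is regular on $\Omega$. For $G\in\Omega$ the following hold.
\begin{enumerate}
\item[(i)] If $a_0\ne0$, the vertical planes in $\Theta$ are double rulings, one for each pair $\pm\alpha$ of vanishing roots of a singular point on that ruling. At most $80$ horizontal planes pass through a smooth point of $C$, and at most $56$ through a node.
\item[(ii)] If $a_0=0$, then $\Theta$ is the sum of $64$ horizontal planes and $14\dv\delta$, where $\delta=a_4^2-4a_2a_6$.
\item[(iii)] If $G=\phi(x,st)$ for a binary cubic $\phi$ with distinct roots, then $\Theta$ is the divisor of $\phi^{32}(st)^{24}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a smoothing $S$ of $S_0$. A horizontal limit of a line gives a $(-1)$-curve on the minimal resolution of $S_0$. Such curves are rigid, so there are only finitely many.

Suppose that a vertical limit plane contains a ruling whose preimage $E\subset S_0$ is integral. For degree reasons one of the two lines over it tends to $E$. The root of that line then specializes to zero in $H_2(S_0,\QQ)$. The smoothing of $\frac14(1,1)$ has Milnor number zero, so the root is a combination of vanishing cycles of Du Val points. It is perpendicular to those of the points not on $E$. Hence $E$ contains a Du Val point. This leaves finitely many rulings, and regularity follows from Lemma \ref{lem:arcs}.

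(i) Here all anticanonical curves are integral. A line tends to one of them if and only if its root specializes to zero in integral homology, that is, if and only if it is a vanishing root.

The horizontal lines are sections of the elliptic pencil, and they depend additively on the root. A smooth point of $C$ that lies on a section is a point of order two in its fibre. So the sections of $\alpha$, $\beta$ and $\alpha+\beta$ cannot all pass through it. Averaging over all subsystems of type $A_2$ gives the bound $\frac23\cdot120=80$. A section through an $A_1$-point has odd product with the vanishing root, and there are $56$ such pairs of roots.

(ii) Take $a_2=st$ and write $\delta=\prod_{i=1}^8(\alpha_i^2s-\beta_i^2t)$. The equation $G(q)=r^2$ is equivalent to $(2stq+a_4)^2-4st\,r^2=\delta$. So its solutions are given by
\[
2stq+a_4+2\sqrt{st}\,r=\pm\prod_{i=1}^8(\alpha_i\sqrt s\pm\beta_i\sqrt t),
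\]
with signs such that the coefficients of $s^4$ and $t^4$ agree with those of $a_4$. For general $G$ this gives $128$ distinct $(-1)$-curves in the smooth locus of $S_0$, and each is the limit of exactly one line. The other $56$ planes are vertical. By the above they are supported on $\dv\delta$, and by monodromy each of the eight rulings has multiplicity $14$. The formula for $q$ stays bounded as $a_4$ and $a_6$ specialize, so (ii) follows by continuity.

(iii) By continuity we may assume $a_0\ne0$. The two $D_4$-points contribute $(st)^{24}$ by (i). The horizontal planes are invariant under the torus that fixes $st$, so they have the form $x=\lambda st$. Since $\phi(\lambda,1)(st)^3$ must be a square, $\lambda$ is a root of $\phi$. By monodromy each root occurs $96/3=32$ times.
\end{proof}

\begin{corollary}\label{cor:planes}
Let $f(x,w,u)$ and $g(x,w,v)$ be cubic forms over $\Ocal$ with the same restriction $\phi(x,w)$ to $u=0$ resp.\ $v=0$, and suppose that $\bar\phi$ has distinct roots. Let $\bar\sigma=0$, and embed $P$ as the quadric $uv=\sigma^2w^2$ by $u=\sigma s^2$, $v=\sigma t^2$, $w=st$. Then for $G=f+g-\phi$ the divisor $\Theta$ is cut out by a form of degree $120$ over $\Ocal$. Its reduction depends only on $\bar f$ and $\bar g$, and restricts on the line $u=v=0$ to a nonzero multiple of $\bar\phi^{32}w^{24}$.
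\end{corollary}
\begin{proof}
Represent $G\mapsto\Theta$ by coprime polynomials in the coefficients of $G$. This is an $\mathrm{SL}_2$-covariant. So the coefficient of $s^{2j}x^aw^b$ has weight $j$, if we give the coefficients of $u^i$ in $f$ weight $i$ and those of $v^i$ in $g$ weight $-i$. These coefficients enter $G$ multiplied by $\sigma^i$. Hence the coefficient of $s^{2j}x^aw^b$ is $\sigma^j$ times a polynomial in $\sigma,f,g$, and the same holds with $t$ in place of $s$. Thus $\Theta$ is a form in $u,v,w,x$ over $\Ocal$. On setting $\sigma=u=v=0$ we get the value of the covariant at $\bar\phi(x,st)$. By Lemma \ref{lem:covariant} this value is nonzero and as stated.
\end{proof}

\section{The stable limits in degree one}

\begin{definition}\label{def:types}
We consider the following pairs $(P_0,\half C+c\Theta)$. In the first four cases $P_0=P$, and $\delta$ denotes $a_4^2-4a_2a_6$.
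\begin{enumerate}
\item[(A)] $a_0\ne0$ and $C$ has only singularities of type $A_n$. The divisor $\Theta$ is given by Lemma \ref{lem:covariant}.
\item[(B)] $a_0=0$, $a_2=st$, and $\delta$ vanishes to order at most three at $s=0$ and at $t=0$. Again $\Theta$ is given by Lemma \ref{lem:covariant}.
\item[(C)] $a_0=0$, $a_2=s^2$, and $\delta$ does not vanish at $s=0$. The divisor $\Theta$ is the sum of $\dv(s^2\delta^{21})$ and $35$ horizontal planes $x=q$. For $s=1$ these are given by $2q+a_4=\half(h+h')$, where $\delta=hh'$ is a factorization into quartics with the leading coefficient of $a_4$.
\item[(D)] $C=2Q$, where $Q$ is the twisted cubic $sx=t^3$. We are given points $p_1,\dots,p_{10}\in Q$, of which one, two or three lie at the vertex and at most six at any other point. The divisor $\Theta$ is the sum of the $120$ planes that cut out $p_i+p_j+p_l$ on $Q$.
\item[(E)] $P_0$ is the union $uv=0$ of two planes, and $C$ and $\Theta$ are the reductions in Corollary \ref{cor:planes}. Neither $\bar f$ nor $\bar g$ consists of three concurrent lines.
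\end{enumerate}
A \emph{bad point} of a pair of type (A), (B) or (C) is a singularity of $C$ of type $A_n$ with $n\ge6$.
\end{definition}

\begin{proposition}\label{prop:stable1}
For $1/240<c\le1/216$, the pairs of Definition \ref{def:types} without bad points are stable.
\end{proposition}

In the proof we apply Corollary \ref{cor:local} to type (C). This is allowed because every such pair is a limit of smooth ones, as Lemma \ref{lem:bad} will show independently.

\begin{proof}
The log canonical class is a positive multiple of the hyperplane class, so we check the singularities.

\emph{Types \textup{(A)}, \textup{(B)}, \textup{(C)} away from the vertex.} Let $p$ be the point $t=x=0$. If $C$ meets the ruling with multiplicity two at $p$, then Corollary \ref{cor:local} applies. Otherwise give $t$ weight $2$ and $x$ weight $1$. The initial form of $\Theta$ is $t^nx^m$. Here $n\le30$, $84$, $126$ for the three types respectively, and $m\le120$. If $p$ is a smooth point or a node of $C$, then $m\le80$. Lemma \ref{lem:weights} thus applies if $C$ misses $p$ or is transversal to the ruling.

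The remaining points are the triple contacts in type (A), and the points on a ruling contained in $C$ in type (B). Such a ruling lies over a zero of $a_2$ at which $\delta$ has order $2$ or $3$. Up to scalars the possibilities are as follows, where in the third row we use the weights $3$ and $2$ instead.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{initial form of }C&n&m\le&\text{weighted degree}\\ \hline
\text{(A)}&t&0&120&1+120c\le3\\
\text{(A)}&x(x^2-t)&2&56&\frac32+60c\le3\\
\text{(A)}&x^3-t^2&6&120&3+258c\le5\\
\text{(B)}&t\text{ or }tx&\le42&64&\frac32+148c\le3\\
\text{(B)}&t(x^2-t)&42&64&2+148c\le3
\end{array}
\]
In each case the conditions of Lemma \ref{lem:weights} hold.

\emph{The vertex.} We pass to the cover $\CC^2$ with coordinates $s,t$. In type (A) there are at most $36$ vertical planes, since the vanishing roots form a system of rank $\le 8$ with components of type $A$. So the boundary has multiplicity at most $72c<1$. In type (B) the multiplicity is $1+112c\le2$, and each tangent line has coefficient at most $\max(\half+42c,84c)$. In type (C) give $s$ weight $2$ and $t$ weight $1$. Then $C$ has two distinct initial branches, $\Theta$ has initial form $s^2t^{168}$, and the weighted degree is $2+172c\le3$.

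\emph{Type \textup{(D)}.} The divisor $\Theta$ cuts out $36\sum p_i$ on $Q$. So the conditions along $Q$ are $6\cdot36c\le1$ and $3\cdot36c\le\half$, and both hold. The same formula shows that a ruling has multiplicity at most $216$ in $\Theta$. Off $Q$ the initial form of $\Theta$ is therefore $t^nx^m$ with $n\le216$ and $m\le120$.

\emph{Type \textup{(E)}.} On each plane the boundary meets the double line with multiplicities at most $\half+56c\le1$. Let $p$ be a point off that line. Homotheties with centre $p$ degenerate $\Theta$ to the cone over its trace on the line. This cone consists of $120$ lines through $p$, of which at most $56$ coincide. So $\frac1{60}\Theta$ is log canonical at $p$. The cubic $C$ is reduced with singularities at worst $A_3$, so $\frac34C$ is log canonical. Hence so is
\[
\tfrac23\big(\tfrac34C\big)+\tfrac13\big(\tfrac1{60}\Theta\big)=\half C+\tfrac1{180}\Theta.\qedhere
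\]
\end{proof}

\subsection*{Stable reduction}
\begin{lemma}\label{lem:first}
A Del Pezzo surface of degree one over $\KK$ has a model with limit of type \textup{(A)}, \textup{(B)} or \textup{(E)}, possibly with a bad point.
\end{lemma}
\begin{proof}
Put $G$ in Weierstrass form. We may assume that $\bar G$ is semistable with closed orbit. By Miranda \cite{miranda}, either it is stable, and then of type (A), or $\bar G=\phi(x,st)$ for a binary cubic $\phi$ without triple root.

Suppose that $\phi$ has a double root, say $\bar G=x^3+stx^2$. By the implicit function theorem we can arrange that
\[
G=x^3+stx^2+(\alpha s^4+\beta t^4)x+a_6,\qquad \bar\alpha=\bar\beta=\bar a_6=0.
\]
Apply semistable reduction to the point $(\alpha:\beta:a_6)$ of weighted projective space, with $a_6$ of weight two, for the torus that fixes $st$. This point is stable because $G$ is smooth. We obtain $a_4=\eps a_4'$ and $a_6=\eps^2a_6'$ with $\bar\eps=0$, where $(\bar a_4',\bar a_6')$ is semistable with closed orbit. Replace $x$ by $\eps x$ and divide by $\eps^2$. The new reduction is $stx^2+\bar a_4'x+\bar a_6'$. It is stable for the torus exactly when it is of type (B). Otherwise it equals $st(x^2+bs^2t^2)$ with $b\ne0$.

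So we are left with $\bar G=\bar\phi(x,w)$, where $w=st$ and $\bar\phi$ has distinct roots. Write
\[
G=\phi(x,w)+\sum_{i=1}^3\big(s^{2i}f_i(x,w)+t^{2i}g_i(x,w)\big).
\]
The substitutions $x\mapsto x+\alpha s^2$ and $t\mapsto t+\beta s$ allow us to put $f_1$ in a fixed complement of the span of the two partial derivatives of $\bar\phi$. We do the same for $g_1$. Since $G$ is smooth, neither all $f_i$ nor all $g_i$ vanish. Using the torus we choose $\sigma$ with $|\sigma|=\max|f_i|^{1/i}=\max|g_i|^{1/i}$.

Now $G$ is as in Corollary \ref{cor:planes}, with $\bar f\ne\bar\phi\ne\bar g$. If $\bar f$ were a cone, it would be $\bar\phi(x+\alpha u,w+\beta u)$, and our normalization would force $\alpha=\beta=0$. The same applies to $\bar g$. So the limit is of type (E).
\end{proof}

A bad point is a point of contact two with its ruling, since the other points listed in the proof of Proposition \ref{prop:stable1} are at worst of type $A_3$. So \eqref{eq:factor} applies to it, with $k\ge7$.

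\begin{lemma}\label{lem:bad}
If a model has a limit of type \textup{(A)}, \textup{(B)} or \textup{(C)} with a bad point, then another model has a limit of type \textup{(D)}, or of type \textup{(C)} without bad points. This limit is determined by the position, up to affine transformations, of the $t_i$ in the smallest disc that contains at least seven of them, together with the conjugacy class of the corresponding root subsystem. Every pair of type \textup{(C)} or \textup{(D)} is a limit of smooth pairs.
\end{lemma}
\begin{proof}
Subtracting a quadratic polynomial from $x$, we may assume $\gamma=\gamma_3t^3+\gamma_4t^4+\cdots$. For $0<|\rho|<1$ let $|\cdot|_\rho$ denote the Gauss norm on the disc $|t|\le|\rho|$. The \emph{leading part} of a function is the reduction, as a polynomial in $t'=t/\rho$, of a scalar multiple of norm one.

\emph{First case: $\bar\gamma_3\ne0$.} Translate $t$, and readjust $x$, so that the smallest disc containing at least seven of the $t_i$ is $|t|\le|\rho|$. Let $t_1,\dots,t_j$ be the points in it. At most six of the reductions $p_i$ of $t_i/\rho$ coincide. We have $|f|_\rho\le|\rho|^7$. So in the coordinates $t'$ and $x'=x/(\gamma_3\rho^3)$ the limit of $C$ is $(x'-t'^3)^2=0$.

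Let $x=q$ be a tritangent plane. Since $q$ is quadratic, $|q-\gamma|_\rho\ge|\rho|^3$, and the leading part of $q-\gamma$ has degree at most three. This leading part is the restriction of the equation of the limit plane to $Q$. As $|q-\gamma|_\rho^2>|f|_\rho$, one of the two terms in Lemma \ref{lem:factor}, say $h$, dominates the other. The leading part of $q-\gamma$ is then $\prod_{i\in J}(t'-p_i)$, where $J=I\cap\{1,\dots,j\}$.

Thus $|J|\le3$, and the limit plane meets $Q$ in the points $p_i$, $i\in J$, and $3-|J|$ times at the vertex. Since $j\ge7$, the set $J$ is determined by the class of the plane with respect to $A_{j-1}$. No splitting $4+4$ occurs, so this subsystem obeys $(*)$. If we put $p_{j+1},\dots,p_{10}$ at the vertex, we get precisely a pair of type (D).

\emph{Second case: $\bar\gamma_3=0$.} Then $\bar a_6$ has degree at most six and vanishes to order at least seven, so it is zero. Hence $\bar G=x(\bar a_0x^2+\bar a_2x+\bar a_4)$, and $k$ is twice the order of $\bar a_4$. So $k=8$ and $\bar a_4$ is a nonzero multiple of $t^4$.

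We now drop the normalization of $\gamma$. Translating $t$ and adding a quadratic polynomial to $x$, we arrange $a_4=\alpha t^4$ instead. Write $a_6=\sum b_it^i$ and choose $\rho$ with $|\rho|=\max|b_i|^{1/(8-i)}$. In the coordinates $t'$ and $x'=x/\rho^4$ the limit of $C$ is
\[
\bar a_2(0)x'^2+\bar\alpha t'^4x'+b(t')=0,\qquad b\ne0,\quad\deg b\le6.
\]
Its discriminant $\delta$ has degree eight. It has no term $t'^7$ and is not a multiple of $t'^8$, so it has no eightfold root.

Comparing coefficients in \eqref{eq:factor} gives $\gamma=-\alpha t^4/2e+a_0a_6/2e^2$ and $f=\gamma^2-a_6/e$. So $\gamma$ and $f$ have norms $|\rho|^4$ and $|\rho|^8$, and leading parts $t'^4$ and $\delta$.

Let $x=q$ be a tritangent plane. If $|q|_\rho>|\rho|^4$, then one term $h$ in Lemma \ref{lem:factor} dominates and $|I|\le2$. The limit plane consists of the rulings over the roots of $\delta$ indexed by $I$, and $2-|I|$ times the ruling $s=0$. If $|q|_\rho\le|\rho|^4$, the limit plane is horizontal and $|h|_\rho=|h'|_\rho=|\rho|^4$. The reductions of $h/\rho^4$ and $h'/\rho^4$ have a sum of degree four and a product of degree eight, so $|I|=4$.

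No class with $|I|=3$ occurs, so this time $(**)$ holds. Each root of $\delta$ lies in seven two-element sets and hence gets multiplicity $21$. The limit is therefore of type (C). If it has a bad point, then $k=7$ there, and the first case applies to it.

\emph{All pairs occur.} A curve of type (C) can be written as $x^2+t^4x+b(t)=0$ for $s=1$. The second case produces it from a general high order perturbation of $x^3+x^2+t^4x+\rho^8b(t/\rho)$ if $b\neq0$, and $b=0$ is a specialization. For type (D), let $F$ be a general sextic with $a_0=1$. The curve
\[
(x-t^3)^2=\rho^9F(t/\rho,x/\rho^3)
\]
has a limit of type (A) with an $A_8$-point. The first case produces from it the pair for which $p_1,\dots,p_9$ are the zeros of $F(t,t^3)$. These are nine general points, and every other pair of type (D) is a specialization of this one.
\end{proof}

We sum up.

\begin{theorem}\label{thm:one}
Let $1/240<c\le1/216$. The stable limits of Del Pezzo surfaces of degree one with their lines of weight $c$ are double covers of the pairs of types \textup{(A)}--\textup{(E)} without bad points, and all these pairs occur. The space $\Mcal_1(c)$ does not depend on $c$ in this range. It contains as an open subset the part of the GIT quotient that parametrizes surfaces with singularities of types $A_1,\dots,A_5$ at worst. Its boundary contains exactly four divisors, whose general members are a nodal pair of type \textup{(A)} and the general pairs of types \textup{(B)}, \textup{(D)} and \textup{(E)}.
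\end{theorem}
\begin{proof}
By Lemmas \ref{lem:first} and \ref{lem:bad} every arc has a model whose limit is on the list. By Proposition \ref{prop:stable1} this is the stable limit. The pairs of types (A), (B) and (E) are limits by their definition, and those of types (C) and (D) by Lemma \ref{lem:bad}. The next two assertions follow from Lemma \ref{lem:arcs}.

The singular pairs of type (A) form an irreducible family with seven moduli. Type (B) is given, up to finitely many choices, by eight points of $\PP^1$ modulo a torus, and type (D) by nine points of a line modulo the affine group. Type (E) has three moduli for each cubic and one for the cross ratio on the double line. So these three types have seven moduli each, while type (C) has six.

Each of the four families gives a single divisor in the normalization. Indeed, by Lemma \ref{lem:arcs} the irreducible parameter spaces of the normal forms map to $\Mcal_1(c)$. For the general pair of type (D) the parameter space is the exceptional divisor obtained by blowing up the origin in the Weyl cover of the deformation space of the unique surface with an $A_8$-point.
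\end{proof}

\begin{corollary}\label{cor:one}
For minimal weight the variety $\Mcal_{m,1}(c)$, with its reduced boundary, is not log canonical. In particular it is not the log canonical compactification of the moduli space of marked Del Pezzo surfaces of degree one.
\end{corollary}
\begin{proof}
Take a surface whose only singularity is of type $A_2$. The Weyl cover of its deformation space is a germ of $\CC^2\times\CC^6$, in which the singular surfaces form the three mirrors of $A_2$. Three hyperplanes through a subspace of codimension two are not log canonical. By Theorem \ref{thm:one} this germ is finite over a germ of $\Mcal_{m,1}(c)$, and it is \'etale off the boundary. Now apply \cite[5.20]{km}.
\end{proof}

\begin{remark}
The upper bounds $1/21$ and $1/216$ are walls. Beyond the first, a pair of type (II) with a triple point is not log canonical. Beyond the second, the same holds at an $A_5$-point, by the table in Corollary \ref{cor:local}.
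\end{remark}

\begin{question}
Does Theorem \ref{thm:never} have an analogue in degree one? That is, does $\Mcal_{m,1}(c)$ differ from the log canonical compactification for every weight?
\end{question}

\end{document}
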